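\documentclass[reqno,a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{times}
\usepackage{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Num}{\operatorname{Num}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\spec}{\operatorname{sp}}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\Hp}{\mathcal H_0^1}
\newcommand{\Hm}{\mathcal H^{-1}}
\newcommand{\ccf}{C_{\mathrm c}^\infty}

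\begin{document}

\title{Homogeneous Schr\"odinger operators without Bessel functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bruneau, Derezi\'nski and Georgescu continued the operators
$-\partial_x^2+(m^2-1/4)x^{-2}$ on $L^2(0,\infty)$ holomorphically to
$\Re m>-1$ and found their spectra and numerical ranges. We give a short
proof of their theorem, in which the resolvent at $m$ comes from the
Lax--Milgram lemma at $m+1$.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Consider the expression $L_m=-\partial_x^2+(m^2-1/4)x^{-2}$ on
$]0,\infty[$, with $m\in\C$, and the dilations
$(U_\tau f)(x)=\e^{\tau/2}f(\e^\tau x)$ of $L^2=L^2(0,\infty)$. We write
$\Num(T)$ for the closure of the numerical range of an operator $T$. Our
purpose is to give a simple proof of the following result of Bruneau,
Derezi\'nski and Georgescu \cite[Theorem 1.1]{BDG}.

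\begin{theorem}\label{th:main}
Exactly one holomorphic family $\{H_m\}_{\Re m>-1}$ of closed operators on
$L^2$ has the property that, for real $m\ge1$, $H_m$ is the closure of
$L_m$ on $\ccf(0,\infty)$. For $\Re m>-1$ it satisfies:
\begin{enumerate}
\item[(a)] $U_\tau H_mU_\tau^{-1}=\e^{-2\tau}H_m$ and $H_m^*=H_{\bar m}$,
so that real values of $m$ give self-adjoint operators.
\item[(b)] Both the spectrum and the essential spectrum of $H_m$ are
$[0,\infty[$.
\item[(c)] $(H_m-\lambda)^{-1}-(H_k-\lambda)^{-1}$ is compact whenever
$\Re k>-1$ and $\lambda\notin[0,\infty[$.
\item[(d)] For $m\notin\R$, with each sector understood to contain $0$,
\[
\Num(H_m)=
\begin{cases}
\{z\mid 0\le\arg z\le2\arg m\}&\text{if }0<\arg m\le\pi/2,\\
\{z\mid 2\arg m\le\arg z\le0\}&\text{if }-\pi/2\le\arg m<0,\\
\C&\text{if }\pi/2<|\arg m|<\pi.
\end{cases}
\]
\end{enumerate}
\end{theorem}

For $\Re m>0$ the Hardy inequality and the Lax--Milgram lemma show that
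$L_m+1$ is an isomorphism between the Sobolev spaces $\Hp$ and $\Hm$, with
an inverse $G_m$ holomorphic in $m$. This is the classical method of forms,
see \cite[\S VII.4]{K} and \cite{VV}. The difficulty of the theorem lies in
the strip $-1<\Re m\le0$, where by (d) the non real values of $m$ give
operators which are not sectorial. We treat the whole half-plane at once by
applying the method of forms at $m+1$. The result is the formula
\begin{equation}\label{eq:intro}
(H_m+1)^{-1}=1-\Big(\partial_x+\frac{m+1/2}{x}\Big)\,G_{m+1}\,
\Big(-\partial_x+\frac{m+1/2}{x}\Big).
\end{equation}
The product is a composition of three bounded maps
$L^2\to\Hm\to\Hp\to L^2$, each holomorphic for $\Re m>-1$, so nothing
remains to be estimated.

In \cite{BDG} the operator $H_m$ is defined by a boundary condition, which
calls for the theory of minimal and maximal operators with complex singular
potentials. Its Green kernel is written in terms of the Bessel functions
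$I_m$ and $K_m$, cut into four pieces, and bounded by means of asymptotics
that must be locally uniform in the complex order, with a separate argument
near $m=0$. The later accounts \cite{DR,DL} use the same kernel and refer to
\cite{BDG} for the estimates. The diagonalization of $H_m$ by the Hankel
transformation \cite{BDG,DR} also rests on special functions. The proof
below needs no special functions, no Wronskians, and no description of the
behaviour at $0$ of the elements of the domain. It does not produce the
explicit Green kernel, which is not part of Theorem \ref{th:main}.

Most of the ingredients have a history. The factorization of $L_m$ and the
shift of $m$ by one are classical, see \cite{IH,KST}. That $H_m$ is a
product of two first order operators is shown at the end of
\cite[Section 4]{BDG}, where it is pointed out that this could serve as a
definition; see also \cite{DG}. Formula \eqref{eq:intro} is an instance of
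the commutation formula relating $AB$ and $BA$ \cite{D,DeG}. Its version for
closed operators in \cite{HKM} assumes that both products have non-empty
resolvent sets, which here is the point to be proved. We avoid this
assumption by eliminating one unknown from a first order system inside a
triple of spaces, as was done for Dirac operators in \cite{EL} and for
general operator matrices in \cite{G}. From \cite{BDG} we keep three ideas:
compactness propagates by analyticity, homogeneity excludes discrete
spectrum, and powers of $x$ are good test functions for the numerical range.
What we have not found in the literature is the use of \eqref{eq:intro} to
construct the family and to derive the theorem.

The paper is arranged as follows. Section \ref{s:pre} lists the textbook
facts that we use and settles uniqueness. Section \ref{s:first} introduces
the two factors of $L_m$. Theorem \ref{th:main} is proved in Section
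\ref{s:second}. The appendix gives a short proof of the classical essential
self-adjointness for $m\ge1$, so that no result of \cite{BDG} is needed.

\section{Preliminaries}\label{s:pre}

\subsection{Notations and standard facts}\label{ss:not}

Function spaces are taken over $\R_+=\,]0,\infty[$ unless an interval is
indicated, and differential expressions act on distributions. The scalar
product $\bra\cdot,\cdot\ket$ is linear in its second argument, and $Q$ is
multiplication by $x$. The space $\Hp$ is the completion of $\ccf$ for the
norm $\|u\|_1=(\|u'\|^2+\|u\|^2)^{1/2}$. Its antidual $\Hm$ is a space of
distributions, and $\Hp\subset L^2\subset\Hm$.

A closed operator is \emph{semi-Fredholm} if its range is closed and its
kernel or its cokernel has finite dimension. The \emph{essential spectrum}
of $T$ is the set of $\lambda$ for which $T-\lambda$ is not semi-Fredholm.
The other usual definitions give sets lying between this one and the
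spectrum $\spec(T)$, so Theorem \ref{th:main}(b) will hold for them too.

We shall use the following facts, see e.g.\ \cite{K,RS}.
\begin{itemize}
\item \emph{Lax--Milgram lemma.} A bounded operator $T:\Hp\to\Hm$ such that
$|\bra u,Tu\ket|\ge c\|u\|_1^2$ for some $c>0$ and all $u$ is an isomorphism.
\item \emph{Stability.} The sum of a bounded semi-Fredholm operator and a
compact operator is semi-Fredholm.
\item \emph{Analytic Fredholm theorem.} Let $K(\lambda)$ be compact and
holomorphic on a connected open set. If $1+K(\lambda)$ is invertible at one
point, then it is invertible outside a discrete subset.
\item \emph{Toeplitz--Hausdorff theorem.} The numerical range of any
operator is convex.
\item \emph{Sine transformation.} The kernel $\sqrt{2/\pi}\sin(xp)$ defines
a unitary operator $\cF$ on $L^2$, and the Dirichlet Laplacian equals
$\cF Q^2\cF^{-1}$.
\end{itemize}

\subsection{Holomorphic families and unique continuation}\label{ss:hol}

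Following \cite[\S VII.1.2]{K}, a family $T(z)$ of closed operators on $L^2$
is called \emph{holomorphic} if near each point there are a Banach space
$\cK$ and bijections $W(z):\cK\to\cD(T(z))$ such that $W(z)$ and $T(z)W(z)$
are holomorphic with values in $B(\cK,L^2)$. This is the case if
$(T(z)+1)^{-1}$ exists and is holomorphic in $B(L^2)$, since one can take it
for $W(z)$.

Unique continuation for such families is due to Bruk, see \cite{DW}. We need
only an easy special case.

\begin{proposition}\label{pr:unique}
Let $H(z)$ and $T(z)$ be holomorphic families on a connected open set
$\Theta$, and assume that $R(z)=(H(z)+1)^{-1}\in B(L^2)$ exists and is
holomorphic on $\Theta$. If $E=\{z\mid T(z)=H(z)\}$ has an accumulation
point in $\Theta$, then $E=\Theta$.
\end{proposition}

\begin{proof}
By connectedness it suffices to show that $E$ contains a disc around each of
its accumulation points in $\Theta$. Take a disc around such a point on
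which $T(z)$ has a parametrization $W(z)$, and set $V(z)=(T(z)+1)W(z)$. The
identity $R(z)V(z)=W(z)$ holds at the points of $E$, hence on the whole
disc, and it says that $T(z)\subset H(z)$. Thus the closed operator $T(z)+1$
is bounded below. So $V(z)$ is injective with closed range, and is therefore
bounded below as well.

In a norm continuous family of operators which are bounded below, the lower
bound is locally uniform, so by the Neumann series invertibility is a
locally constant property. Since $V(z)$ is invertible at the points of $E$,
it is invertible on the disc. There $T(z)+1$ is a surjective restriction of
the injective operator $H(z)+1$, whence $T(z)=H(z)$.
\end{proof}

\begin{remark}
The preprint version of \cite{BDG} does not mention that $W(z)$ is
injective, but this has to be understood. Otherwise $W(z)=(z-z_0)R(z)$ would
allow one to replace $H(z_0)$ by the operator with domain $\{0\}$, and
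uniqueness would fail.
\end{remark}

\section{First order operators}\label{s:first}

For $u\in\ccf$ an integration by parts gives the Hardy inequality
\begin{equation}\label{eq:hardy}
h(u):=\|u'\|^2-\tfrac14\|Q^{-1}u\|^2=\|u'-\tfrac12Q^{-1}u\|^2\ge0,
\end{equation}
which extends to $\Hp$ by density. So $Q^{-1}$, like $\partial_x$, is
bounded from $\Hp$ to $L^2$, and by duality from $L^2$ to $\Hm$. For
$m\in\C$ set
\[
A_m=-\partial_x+(m+\tfrac12)Q^{-1},\qquad
B_m=\partial_x+(m+\tfrac12)Q^{-1}.
\]

\begin{proposition}\label{pr:AB}
The operators $A_m:L^2\to\Hm$ and $B_m:\Hp\to L^2$ are bounded and
holomorphic in $m$, and $A_m^*=B_{\bar m}$. On distributions, conjugation by
$U_\tau$ multiplies $A_m$ and $B_m$ by $\e^{-\tau}$, and
\begin{equation}\label{eq:fact}
B_mA_m=L_m,\qquad A_mB_m=L_{m+1}.
\end{equation}
\end{proposition}

\begin{proof}
Boundedness has just been shown, and the dependence on $m$ is affine. The
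adjoint is found by testing on $\ccf$, and the scaling follows from the
chain rule. Finally
$(\pm\partial_x+a/x)(\mp\partial_x+a/x)=-\partial_x^2+(a^2\mp a)x^{-2}$,
which for $a=m+\frac12$ is \eqref{eq:fact}.
\end{proof}

\section{Second order operators}\label{s:second}

\subsection{The holomorphic family}\label{ss:family}

\begin{definition}\label{df:H}
For $\Re m>-1$, let $H_m$ be the operator on $L^2$ given by
\[
\cD(H_m)=\{f\in L^2\mid A_mf\in\Hp\},\qquad H_mf=B_mA_mf=L_mf.
\]
\end{definition}

This domain contains $\ccf$. The construction of the resolvent rests on one
estimate.

\begin{lemma}\label{lm:LM}
If $\Re m>0$, then $L_m+1:\Hp\to\Hm$ is an isomorphism. Its inverse $G_m$ is
holomorphic in $m$ with values in $B(\Hm,\Hp)$.
\end{lemma}

\begin{proof}
The operator $L_m:\Hp\to\Hm$ is bounded, is a polynomial in $m$, and
satisfies
\begin{equation}\label{eq:form}
\bra u,L_mu\ket=h(u)+m^2\|Q^{-1}u\|^2,\qquad u\in\Hp.
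\end{equation}
By \eqref{eq:hardy},
\[
\Re\big(\bar m\bra u,(L_m+1)u\ket\big)
=(\Re m)\big(h(u)+|m|^2\|Q^{-1}u\|^2+\|u\|^2\big)
\ge(\Re m)\min(1,4|m|^2)\,\|u\|_1^2 .
\]
So the Lax--Milgram lemma applies. Inversion preserves holomorphy.
\end{proof}

\begin{theorem}\label{th:res}
For $\Re m>-1$ the operator $H_m+1:\cD(H_m)\to L^2$ is bijective, with
inverse
\begin{equation}\label{eq:res}
R_m=1-B_mG_{m+1}A_m .
\end{equation}
The $H_m$ form a holomorphic family of closed operators, $H_m^*=H_{\bar m}$,
and $U_\tau H_mU_\tau^{-1}=\e^{-2\tau}H_m$.
\end{theorem}

\begin{proof}
Let $g\in L^2$. To solve $(H_m+1)f=g$ is to find $f\in L^2$ and $u\in\Hp$
such that
\[
f=g-B_mu,\qquad A_mf=u .
\]
The first equation determines $f\in L^2$ from $u$. By \eqref{eq:fact} it
turns the second one into $(L_{m+1}+1)u=A_mg$. Since $A_mg\in\Hm$ and
$\Re(m+1)>0$, this has exactly one solution in $\Hp$, namely
$u=G_{m+1}A_mg$. This proves bijectivity and \eqref{eq:res}.

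By Proposition \ref{pr:AB} and Lemma \ref{lm:LM}, $R_m$ is bounded on $L^2$
and holomorphic in $m$. Hence the $H_m$ are closed and form a holomorphic
family. From $A_m^*=B_{\bar m}$ and $G_{m+1}=(A_mB_m+1)^{-1}$ we get
$G_{m+1}^*=G_{\bar m+1}$ and $R_m^*=R_{\bar m}$, that is $H_m^*=H_{\bar m}$.
Homogeneity follows from that of $A_m$ and $B_m$, because $U_\tau\Hp=\Hp$.
\end{proof}

\begin{proposition}\label{pr:ident}
For real $m\ge1$, $H_m$ is the closure of $L_m$ on $\ccf$. For $\Re m>0$,
$R_m$ is the restriction of $G_m$ to $L^2$; in particular
$\cD(H_m)\subset\Hp$.
\end{proposition}

\begin{proof}
Both $R_m$ and $G_m$ send $(L_m+1)u$ to $u$ when $u\in\ccf$. If $m\ge1$,
then $(L_m+1)\ccf$ is dense in $L^2$ by Lemma \ref{lm:dense}. So for these
$m$ the space $\ccf$ is a core for $H_m$, and $R_m=G_m$ on $L^2$. The last
identity extends to $\Re m>0$ because both sides are holomorphic.
\end{proof}

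Together with Proposition \ref{pr:unique}, these two results prove
existence, uniqueness and part (a) of Theorem \ref{th:main}.

\subsection{Compactness and spectrum}\label{ss:spec}

\begin{lemma}\label{lm:comp}
$R_m-R_{1/2}$ is compact for $\Re m>-1$.
\end{lemma}

\begin{proof}
By Proposition \ref{pr:ident}, $H_{1/2}$ is the Dirichlet Laplacian. Hence
$Q^{-1}R_{1/2}\cF=Q^{-1}\cF(1+Q^2)^{-1}$, and this operator is
Hilbert--Schmidt:
\[
\frac2\pi\int_0^\infty\!\!\int_0^\infty
\frac{\sin^2(xp)}{x^2(1+p^2)^2}\dd x\dd p
=\int_0^\infty\frac{p\dd p}{(1+p^2)^2}<\infty .
\]
For $\Re m>0$, Proposition \ref{pr:ident} and the identity
$G_m-G_{1/2}=G_m(L_{1/2}-L_m)G_{1/2}$ give
\[
R_m-R_{1/2}=(\tfrac14-m^2)\,(G_mQ^{-1})(Q^{-1}R_{1/2}).
\]
This is compact, since $G_mQ^{-1}$ is bounded on $L^2$. Thus the class of
$R_m-R_{1/2}$ in the quotient of $B(L^2)$ by the compact operators vanishes
for $\Re m>0$. Being holomorphic, it vanishes for $\Re m>-1$.
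\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}(b) and (c)]
Set
\[
F_m(\lambda)=(H_m-\lambda)R_m=1-(\lambda+1)R_m .
\]
Since $R_m$ is a bijection of $L^2$ onto $\cD(H_m)$, the operator
$H_m-\lambda$ is invertible, or semi-Fredholm, exactly when $F_m(\lambda)$
is. By Lemma \ref{lm:comp}, $F_m(\lambda)-F_{1/2}(\lambda)$ is compact.

If $\lambda\ge0$, the range of $Q^2-\lambda$ is not closed. So
$F_{1/2}(\lambda)$ is not semi-Fredholm, and neither is $F_m(\lambda)$. Thus
$[0,\infty[$ lies in the essential spectrum of $H_m$.

On $\C\setminus[0,\infty[$ we can write
$F_{1/2}(\lambda)^{-1}F_m(\lambda)=1+K(\lambda)$, where $K(\lambda)$ is
compact and holomorphic and $K(-1)=0$. By the analytic Fredholm theorem,
$\spec(H_m)\setminus[0,\infty[$ is discrete. By homogeneity it is a union of
rays, so it is empty. This proves (b).

For $\lambda\notin[0,\infty[$ we now have
$(H_m-\lambda)^{-1}=R_mF_m(\lambda)^{-1}=F_m(\lambda)^{-1}R_m$. Hence
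\[
(H_m-\lambda)^{-1}-(H_k-\lambda)^{-1}
=F_m(\lambda)^{-1}(R_m-R_k)F_k(\lambda)^{-1},
\]
and (c) follows from Lemma \ref{lm:comp}.
\end{proof}

\subsection{Numerical range}\label{ss:num}

By homogeneity and the Toeplitz--Hausdorff theorem, $\Num(H_m)$ is a closed
convex cone. In particular it contains $\bra f,H_mf\ket$ for every
$f\in\cD(H_m)$, whatever the norm of $f$.

\begin{lemma}\label{lm:test}
If $\Re m>-1$ and $s>0$, then $(m+s)^2\in\Num(H_m)$.
\end{lemma}

\begin{proof}
Fix a smooth function $\xi$ equal to $1$ on $]0,1]$ and to $0$ on
$[2,\infty[$. Let $f=\xi x^{1/2+m}+\varphi$ with
$\varphi\in\ccf(1,\infty)$. Then $f\in L^2$. Since $A_mx^{1/2+m}=0$, the
function $A_mf$ vanishes on $]0,1]$ and belongs to $\ccf$. So
$f\in\cD(H_m)$, and an integration by parts without boundary terms gives
\[
\bra f,H_mf\ket=q(f):=\int_1^\infty(A_m\bar f)(A_mf)\dd x .
\]
The form $q$ is continuous for the norm
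$\big(\int_1^\infty(|f'|^2+|f/x|^2)\dd x\big)^{1/2}$.

The function $w=x^{1/2-s}-\xi x^{1/2+m}$ on $[1,\infty[$ has finite norm and
vanishes at $1$. The functions $\xi(x/n)w$ belong to $\Hp(1,\infty)$. They
tend to $w$ in this norm by dominated convergence, because
$|\partial_x\xi(x/n)|\le C/x$ uniformly in $n$. Hence $w$ is a limit of
functions $\varphi\in\ccf(1,\infty)$, and so $q(x^{1/2-s})\in\Num(H_m)$.
Finally $A_mx^{1/2-s}=(m+s)x^{-1/2-s}$, so that
$q(x^{1/2-s})=(m+s)^2/(2s)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}(d)]
Complex conjugation intertwines $H_m$ and $H_{\bar m}$, so we may assume
$\Im m>0$. As $s$ runs over $\R_+$, $\arg(m+s)$ runs over $]0,\arg m[$. By
Lemma \ref{lm:test}, $\Num(H_m)$ therefore contains the sector
\[
S_m=\{r\e^{\mathrm i\theta}\mid r\ge0,\ 0\le\theta\le2\arg m\}.
\]

If $\Re m<0$, the opening of $S_m$ exceeds $\pi$, and $\Num(H_m)=\C$ by
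convexity.

If $\Re m>0$, then $\cD(H_m)\subset\Hp$. By \eqref{eq:form} and
\eqref{eq:hardy}, each $\bra f,H_mf\ket$ is a combination of $1$ and $m^2$
with non-negative coefficients. Hence $\Num(H_m)=S_m$.

If $\Re m=0$, then $S_m$ is the closed upper half-plane. For $g\in L^2$ and
$k=m+\varepsilon$ with $\varepsilon>0$, the preceding case gives
\[
\Im\bra R_kg,g-R_kg\ket=\Im\bra R_kg,H_kR_kg\ket\ge0 .
\]
Letting $\varepsilon\to0$ we get $\Im\bra f,H_mf\ket\ge0$ for $f=R_mg$, that
is for all $f\in\cD(H_m)$. So again $\Num(H_m)=S_m$.
\end{proof}

\appendix
\section{Essential self-adjointness}\label{s:esa}

The essential self-adjointness of $L_m$ for $m\ge1$ is usually deduced from
Weyl's limit point criterion \cite[Theorem X.10]{RS}. In the form used above
it also follows from convexity.

\begin{lemma}\label{lm:dense}
If $m\ge1$, then $(L_m+1)\ccf$ is dense in $L^2$.
\end{lemma}

\begin{proof}
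A function $g\in L^2$ orthogonal to this space solves $(L_m+1)g=0$ in the
sense of distributions, hence is smooth. Define $v$ on $\R_+$ by
$v(x^2)=x^{1/2}g(x)$. Then
\[
4t^2v''(t)=(t+m^2-1)v(t),\qquad
\int_0^\infty|v(t)|^2\,\frac{\mathrm dt}{t}=2\|g\|^2 .
\]
The first relation gives $(|v|^2)''=2|v'|^2+2\Re(\bar vv'')\ge0$, so $|v|^2$
is convex. By the second, $|v|^2$ tends to $0$ along some sequence $t\to0$
and along some sequence $t\to\infty$. A non-negative convex function with
this property vanishes, so $g=0$.
\end{proof}

\end{document}
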